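\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Is}{\mathrm{IS}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\setn}[2]{\{#1 : #2\}}
\newcommand{\seqn}[2]{\langle #1 : #2\rangle}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
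{\Large\bf Every superatomic poset algebra embeds into\\[1mm]
a well quasi-ordered poset algebra}
\vspace{3mm}

{\bf (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
The free Boolean algebra $F(P)$ over a poset $P$ is superatomic exactly when $P$ is narrow and scattered. We prove that every such algebra embeds into $F(W)$ for some well quasi-ordering $W$. This answers a question of Abraham, Bonnet and Kubi\'s. The case of finite width is due to Bonnet and Rubin.

We also solve the dual problem: a superatomic $F(P)$ is a homomorphic image of some $F(W)$ if and only if neither $P$ nor its inverse contains a certain stationary configuration of initial segments.

Two examples show that the embedding theorem is sharp. One cannot require $W$ to be a better quasi-ordering, since $F(Q\times\omega_1)$ embeds into the algebra of a better quasi-ordering only if $Q$ is itself one. Nor does the theorem extend to superatomic subalgebras of narrow poset algebras.
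\end{abstract}

{\footnotesize\noindent
{\bf Mathematics Subject Classification.}
{\bf Primary:} 03G05, 06A06. {\bf Secondary:} 03E05, 06E05, 54G12.\par}

\section{Introduction}

Ordinals have a universal role among scattered chains: every superatomic interval algebra embeds into the interval algebra of an ordinal. For partial orders, the natural substitutes for the ordinals are the well quasi-orderings. We show that they have the same universal role, and we determine how far it extends. First we fix the terminology and describe the earlier work.

A poset is {\it narrow} if it has no infinite antichain, {\it scattered} if the chain $\mathbb Q$ does not embed into it, and {\it well quasi-ordered} ({\it wqo}) if it is narrow and well founded. For the smaller class of {\it better quasi-orderings} ({\it bqo}) see \cite{fraisse,milner}. We write $P^*$ for the inverse of $P$. An {\it augmentation} of $P$ is a partial order on the same set that contains the order of $P$. The initial and final segments generated by $A\subseteq P$ are $\dn A$ and $\up A$. Products are ordered coordinatewise.

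The {\it poset algebra} $F(P)$ is the Boolean algebra with generators $x_p$ ($p\in P$) and relations $x_p\le x_q$ for $p\le q$. Let $\Is(P)$ be the lattice of initial segments of $P$, with the topology inherited from $\{0,1\}^P$. Complementation is a homeomorphism between $\Is(P)$ and $\Is(P^*)$, and either space is the Stone space of $F(P)$ \cite[Theorem~2.2]{ABKR}. Thus $F(P)$ embeds into $F(W)$ iff $\Is(P)$ is a continuous image of $\Is(W)$, and $F(P)$ is a homomorphic image of $F(W)$ iff $\Is(P)$ embeds topologically into $\Is(W)$. A Boolean algebra is {\it superatomic} iff its Stone space is scattered. This property passes to subalgebras and homomorphic images.

The next two results are due to Abraham, Bonnet, Kubi\'s and Rubin \cite[Theorems~1.3 and~1.4]{ABKR}. The equivalence of (i) and (ii) goes back to Pouzet.

\begin{thmA}
For a poset $P$ the following are equivalent: {\rm(i)} $P$ is narrow and scattered; {\rm(ii)} $F(P)$ is superatomic; {\rm(iii)} some well founded sublattice generates $F(P)$.
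\end{thmA}

\begin{thmB}
Every superatomic poset algebra is a homomorphic image of a subalgebra of $F(W)$, for some wqo $W$.
\end{thmB}

Abraham, Bonnet and Kubi\'s \cite{ABK} considered whether one of the two operations in Theorem~B can be omitted. This amounts to identifying the following classes.

\begin{definition}\rm
\begin{enumerate}
\item $\cE$ is the class of posets $P$ such that $F(P)$ embeds into $F(W)$ for some wqo $W$.
\item $\cH$ is the class of posets $P$ such that $F(P)$ is a homomorphic image of $F(W)$ for some wqo $W$.
\end{enumerate}
\end{definition}

They proved that the chain $\omega^*\cdot\omega_1$ is not in $\cH$ \cite[Theorem~3.2]{ABK}, and they asked whether all narrow scattered posets are in $\cE$ \cite[Question~1.3]{ABK}. Scattered chains are in $\cE$ by a theorem of Abraham and Bonnet \cite{AB1}. The strongest earlier result we know of is that of Bonnet and Rubin \cite{BR}, for scattered posets of finite width. Our main result, Theorem~\ref{thm-embed}, answers the question in full:
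\begin{itemize}
\item[($\star$)] {\it $\cE$ is the class of all narrow scattered posets.}
\end{itemize}

To describe $\cH$ we isolate the relevant feature of $\omega^*\cdot\omega_1$. An increasing sequence of sets is {\it continuous} if it takes unions at limit stages. A subset $A$ of $B\subseteq P$ is {\it coinitial} in $B$ if $B\subseteq\up A$.

\begin{definition}\rm
An {\it obstruction} in $P$ is a continuous increasing sequence $\seqn{J_\xi}{\xi<\kappa}$ of initial segments of $P$, with $\kappa$ regular and uncountable, such that for stationarily many $\xi$ the set $J_{\xi+1}\setminus J_\xi$ has no finite coinitial subset.
\end{definition}

Besides ($\star$) we prove the following. All results are in ZFC.
\begin{itemize}
\item[(1)] $P\in\cH$ iff $P$ is narrow and scattered and neither $P$ nor $P^*$ has an obstruction. Equivalently, every linear augmentation of $P$ is in $\cH$ (Theorem~\ref{thm-image}).
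\item[(2)] A poset $Q$ is bqo iff $F(Q\times\omega_1)$ embeds into $F(W)$ for some bqo $W$ (Theorem~\ref{thm-bqo}). So better quasi-orderings do not suffice for ($\star$), even when $P$ is a wqo of size $\aleph_1$.
\item[(3)] Some narrow poset algebra has a superatomic subalgebra that embeds into no superatomic poset algebra (Theorem~\ref{thm-sub}). In contrast, every superatomic subalgebra of an interval algebra embeds into an ordinal algebra~\cite{AB1}.
\end{itemize}

The members of $\cH$ are the posets whose algebra is generated by a wqo {\it subset}. The classes $\mathcal G_{wqo}$ and $\mathcal G_{bqo}$ of \cite{ABK} are defined by generating {\it sublattices}, so they are contained in $\cH$. The two conjectures of \cite{ABK} on better quasi-orderings are not treated here.

The proofs of ($\star$) and (1) rest on the Hausdorff-type theorem of Abraham and Bonnet \cite{AB2}.

\begin{thmC}
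The narrow scattered posets form the least class that contains all wqo posets and is closed under inversion, lexicographic sums and augmentation.
\end{thmC}

Augmentation is the obstacle to a direct induction for ($\star$). It replaces $F(P)$ by a quotient, which leads only to Theorem~B. We therefore keep $P$ fixed and carry out the induction on subsets $S$ of $P$. At each stage we cover the initial segments {\it of $P$} generated by finite subsets of $S$, and in this form the induction passes through augmentations automatically.

\section{Results on the class $\cE$}

We use the following standard facts without further mention. For (a)--(d) see \cite{fraisse,milner}.

\begin{fact}
{\rm(a)} $W$ is wqo iff every sequence in $W$ has terms $w_i\le w_j$ with $i<j$. In that case every sequence has a constant or a strictly increasing subsequence, and for $A\subseteq W$ the set $\min A$ of minimal elements is finite and coinitial in $A$.

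{\rm(b)} The classes of wqo and of bqo posets are closed under subposets, order-preserving images, finite unions, finite products and lexicographic sums. A poset is bqo if all its countable subposets are.

{\rm(c)} If $W$ is wqo, then $\Is(W)$ is well founded. If $W$ is bqo, so is $\Is(W)$.

{\rm(d)} A narrow poset is a finite union of downward directed subsets, and it has a cofinal wqo subset. Its order-preserving images are narrow.

{\rm(e)} If $W$ is wqo, $N\in\Is(W)$ and $\sigma\subseteq N$ is finite, then
$[\sigma,N]:=\setn{M\in\Is(W)}{\sigma\subseteq M\subseteq N}$
is a clopen neighborhood of $N$.
\end{fact}

Part (e) holds because $M\subseteq N$ iff $M$ misses the finite set $\min(W\setminus N)$.

Let $T$ be a poset. A {\it $T$-system} in $P$ is a family $\seqn{S_t}{t\in T}$ of nonempty subsets of $P$ such that $p<q$ whenever $p\in S_s$, $q\in S_t$ and $s<t$.

\begin{lemma}\label{lem-ind}
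Let $P$ be narrow and scattered, and let $\cI$ be a family of subsets of $P$ containing $\emptyset$ and the singletons. Suppose that whenever $T$ or $T^*$ is wqo, the union of every $T$-system of members of $\cI$ is in $\cI$. Then $P\in\cI$.
\end{lemma}

\begin{proof}
Call a poset $T$ admissible if the union of every $T$-system of members of $\cI$ is in $\cI$. A system for an augmentation of $T$ is a $T$-system, so augmentations preserve admissibility. A lexicographic sum of nonempty admissible posets over an admissible poset is admissible, as one sees by taking the union in two steps. Now consider the posets $T$ such that all subposets of $T$ and of $T^*$ are admissible. Their class contains the wqo posets and is closed under the operations of Theorem~C. Hence $P$ is admissible. Apply this to the $P$-system $\seqn{\{p\}}{p\in P}$.
\end{proof}

We say that $Y\subseteq\Is(P)$ is {\it covered} if it lies in the range of a continuous map $\Is(V)\to\Is(P)$, for some wqo $V$. The map need not preserve order.

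\begin{lemma}\label{lem-cover}
Let $P$ be narrow and let $W$ be wqo. For $w\in W$ let $Y_w$ be a nonempty covered subset of $\Is(P)$, and assume that $J\subseteq J'$ whenever $J\in Y_v$, $J'\in Y_w$ and $v<w$. Let $\sigma$ range over the nonempty antichains of $W$, and let $J_w$ range over $Y_w$. Then:

{\rm1.} The set of all unions $\bigcup_{w\in\sigma}J_w$ is covered.

{\rm2.} The set of all intersections $\bigcap_{w\in\sigma}J_w$ is covered.
\end{lemma}

\begin{proof}
Put $B_w=\bigcap Y_w$ and $C_w=\bigcup Y_w$. Then $C_v\subseteq B_w\subseteq C_w$ for $v<w$. Hence, for $p\in P$,
\[ U_p:=\setn{w\in W}{p\in C_w} \]
is a final segment of $W$.

Take a wqo witnessing that $Y_w$ is covered, add a new least and a new greatest element, and call the result $V_w$. The points $\emptyset$ and $V_w$ are isolated in $\Is(V_w)$, and the remaining points form a copy $K_w$ of the original space. So we have a continuous $g_w:K_w\to\Is(P)$ whose range contains $Y_w$. Replacing $g_w(N)$ by $(g_w(N)\cup B_w)\cap C_w$, we may assume that $B_w\subseteq g_w(N)\subseteq C_w$ for all $N$. The lexicographic sum $V=\sum_{w\in W}V_w$ is wqo. For a set $M$ we write $M_w=M\cap V_w$.

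\smallskip
(1) Extend $g_w$ to $\Is(V_w)$ by $g_w(\emptyset)=\emptyset$ and $g_w(V_w)=C_w$. Define $g:\Is(V)\to\Is(P)$ by
\[ g(M)=\bigcup_{w\in W}g_w(M_w). \]
Suppose that $p\in g_w(M_w)$. Then $w\in U_p$ and $M_w\ne\emptyset$. If $w\notin\min U_p$, choose $v\in\min U_p$ below $w$. Then $M_v=V_v$, so $p\in g_v(M_v)$. Thus $p\in g(M)$ iff $p\in g_w(M_w)$ for some $w$ in the finite set $\min U_p$. This is a clopen condition on $M$, so $g$ is continuous.

Given $\sigma$ and $J_w$, choose $N_w\in K_w$ with $g_w(N_w)=J_w$ for $w\in\sigma$. Let $M$ be the initial segment of $V$ generated by these $N_w$. Then $M_w=N_w$ for $w\in\sigma$. Any other $v$ with $M_v\neq\emptyset$ is below some $w\in\sigma$, and then $g_v(M_v)\subseteq C_v\subseteq J_w$. So $g(M)=\bigcup_{w\in\sigma}J_w$.

\smallskip
(2) Here continuity requires a larger poset than $V$. Put $D_p=W\setminus U_p$ and $\cD=\setn{D_p}{p\in P}$, ordered by inclusion. The map $p\mapsto D_p$ is order-preserving, so $\cD$ is narrow. As a subset of $\Is(W)$, it is well founded. Hence $\cD$ is wqo.

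Let $V^+$ be the disjoint union of the posets $V$ and $\cD$, with the additional relations
\[ u<D\qquad\text{whenever } D\in\cD,\ w\in D\text{ and }u\in V_w. \]
This is a partial order because each $D$ is an initial segment of $W$. It is wqo because $V$ and $\cD$ are.

This time extend $g_w$ from $K_w$ by $g_w(\emptyset)=B_w$ and $g_w(V_w)=P$. For $M\in\Is(V^+)$ let
\[ h(M)=\setn{p\in P}{D_p\in M}\ \cap\bigcap_{w\in W}g_w(M_w). \]
This is an intersection of initial segments, so $h(M)\in\Is(P)$.

Suppose that $D_p\in M$. If $w\notin U_p$, then $M_w=V_w$, so $p\in g_w(M_w)$. If $w\in U_p\setminus\min U_p$, then $p\in B_w\subseteq g_w(M_w)$. Therefore
\[ p\in h(M)\iff D_p\in M\ \text{ and }\ p\in g_w(M_w)\text{ for all }w\in\min U_p, \]
and $h$ is continuous.

Given $\sigma$ and $J_w$, choose $N_w$ as before and put
\[ M=\bigcup_{v\notin\up\sigma}V_v\ \cup\ \bigcup_{w\in\sigma}N_w\ \cup\ \setn{D\in\cD}{D\cap\sigma=\emptyset}. \]
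Since $\sigma$ is an antichain, and an initial segment that misses $\sigma$ also misses $\up\sigma$, we have $M\in\Is(V^+)$. Moreover $D_p\in M$ iff $p\in\bigcap_{w\in\sigma}C_w$. Hence
\[ h(M)=\bigcap_{w\in\sigma}C_w\ \cap\ \bigcap_{w\in\sigma}J_w\ \cap\bigcap_{v\in\up\sigma\setminus\sigma}B_v=\bigcap_{w\in\sigma}J_w, \]
because $J_w\subseteq C_w\subseteq B_v$ for $w<v$.
\end{proof}

\begin{theorem}\label{thm-embed}
A poset $P$ is narrow and scattered if and only if $F(P)$ embeds into $F(W)$ for some wqo $W$.
\end{theorem}

\begin{proof}
If such an embedding exists, then $F(P)$ is superatomic and Theorem~A applies. Conversely, let $P$ be narrow and scattered. For $S\subseteq P$ put
\[ Y(S)=\setn{\dn A}{A\subseteq S\text{ is finite and nonempty}}\subseteq\Is(P), \]
and let $\cI$ consist of all $S$ such that $Y(S)$ is covered. It contains $\emptyset$ and the singletons.

Let $S$ be the union of a $T$-system $\seqn{S_t}{t\in T}$ of members of $\cI$. For $s<t$, every member of $Y(S_s)$ is contained in every member of $Y(S_t)$. Each member of $Y(S)$ has the form $\bigcup_{t\in\sigma}J_t$, with $\sigma$ finite and nonempty and $J_t\in Y(S_t)$. By discarding the non-maximal indices we may take $\sigma$ to be an antichain.

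If $T$ is wqo, then $Y(S)$ is covered by Lemma~\ref{lem-cover}(1). If $T^*$ is wqo, apply Lemma~\ref{lem-cover}(2) to the narrow poset $P^*$, the wqo $T^*$ and the covered sets
$\setn{P\setminus J}{J\in Y(S_t)}\subseteq\Is(P^*)$.
Taking complements, we again find that $Y(S)$ is covered.

By Lemma~\ref{lem-ind}, there are a wqo $V$ and a continuous $g:\Is(V)\to\Is(P)$ whose range contains $Y(P)$. Let $W$ be $V$ with a new least element. This adds one isolated point to $\Is(V)$, and we send that point to $\emptyset$. The range is now a compact set containing all finitely generated initial segments. These are dense in $\Is(P)$, so the map is onto.
\end{proof}

A compact $0$-dimensional distributive lattice is isomorphic to some $\Is(P)$ \cite[Theorem~2.6]{ABKR}, and scattered compact Hausdorff spaces are $0$-dimensional. So the theorem has the following topological form.

\begin{corollary}
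Every compact Hausdorff distributive lattice that is topologically scattered is, as a space, a continuous image of a well founded compact $0$-dimensional distributive lattice.
\end{corollary}

\section{Results on the class $\cH$}

We begin with the necessary condition. Its proof extends the use of Fodor's theorem in \cite[Theorem~3.1]{ABK}.

\begin{lemma}\label{lem-nec}
If $P$ or $P^*$ has an obstruction, then $P\notin\cH$.
\end{lemma}

\begin{proof}
Since $\Is(P)$ and $\Is(P^*)$ are homeomorphic, we may assume that $P$ has an obstruction $\seqn{J_\xi}{\xi<\kappa}$. Let $E$ be a stationary set of limit ordinals witnessing this. Suppose that $e:\Is(P)\to\Is(W)$ is continuous and one-to-one, with $W$ wqo.

Fix $\xi\in E$. Every neighborhood of $J_\xi$ contains $J_{\xi+1}\setminus\up\tau$ for some finite $\tau\subseteq P\setminus J_\xi$, and this initial segment properly contains $J_\xi$. The set $\setn{J}{e(J)\subseteq e(J_\xi)}$ is a neighborhood of $J_\xi$. So there is $J'_\xi$ with $J_\xi\subseteq J'_\xi\subseteq J_{\xi+1}$ and $e(J'_\xi)\subsetneq e(J_\xi)$. Pick $w_\xi\in e(J_\xi)\setminus e(J'_\xi)$. By continuity there is $\eta(\xi)<\xi$ such that $w_\xi\in e(J)$ whenever $J_{\eta(\xi)}\subseteq J\subseteq J_\xi$.

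The function $\eta$ is constant on a stationary set. For $\xi<\zeta$ in that set we have $J_{\eta(\zeta)}\subseteq J'_\xi\subseteq J_\zeta$. So the initial segment $e(J'_\xi)$ contains $w_\zeta$ and omits $w_\xi$, which gives $w_\xi\not\le w_\zeta$. This is impossible in a wqo.
\end{proof}

For the converse we need to show that obstructions are the only reason why a pressing-down argument can succeed. The next lemma does this. It is analogous to the characterizations, by stationary sets, of paracompactness in ordered spaces \cite{EL} and of metacompactness in subspaces of finite products of ordinals \cite{fleissner}. The singular case of its proof adapts Shelah's singular compactness argument \cite{shelah}; see also \cite{hodges}.

\begin{lemma}\label{lem-select}
Suppose that $P$ has no obstruction, $W$ is wqo, and $\seqn{S_w}{w\in W}$ is a $W$-system of downward directed subsets of $P$. Then one can choose a finite set $f(w)\subseteq P$ of lower bounds of $S_w$, for each $w\in W$, so that for every $v\in W$ the set
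$\setn{w>v}{f(w)\cap\up S_v=\emptyset}$ is finite.
\end{lemma}

\begin{proof}
Let $L_w$ be the set of lower bounds of $S_w$ in $P$. Say that $\sigma\subseteq P$ {\it reaches} $v\in W$ if $\sigma\cap\up S_v\ne\emptyset$. A set that reaches $v$ reaches every $u<v$.

A {\it selection} on $A\subseteq W$ is a function $f$ assigning a finite set $f(w)\subseteq L_w$ to each $w\in A$. It is {\it good} if
\[ \Ex_f(v):=\setn{w\in A}{w>v\text{ and }f(w)\text{ does not reach }v} \]
is finite for every $v\in A$. This is equivalent to:
\begin{itemize}
\item[$(*)$] For every sequence $w_0<w_1<\cdots$ in $A$ there are $i<j$ such that $f(w_j)$ reaches $w_i$.
\end{itemize}
Indeed, a good selection satisfies $(*)$ with $i=0$. Conversely, an infinite $\Ex_f(v)$ contains a strictly increasing sequence, and that sequence violates $(*)$.

Say that $w\notin A$ is {\it detached} from $A$ if some finite subset of $L_w$ reaches all $v\in A$ with $v<w$. For $A\subseteq B\subseteq W$, say that $A$ is {\it closed in} $B$ if every $w\in B\setminus A$ is detached from $A$.

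\claim{1}{Let $\seqn{A_i}{i<\theta}$ be a continuous increasing sequence of sets having good selections, with $A_i$ closed in $A_{i+1}$ whenever $i+1<\theta$. Then every good selection on $A_0$ extends to a good selection on $\bigcup_iA_i$.}

Let $f_{i+1}$ be a good selection on $A_{i+1}$. For $w\in A_{i+1}\setminus A_i$, let $f(w)$ be the union of $f_{i+1}(w)$ and a finite set witnessing that $w$ is detached from $A_i$. The layers $A_0$ and $A_{i+1}\setminus A_i$ partition the union. Any strictly increasing sequence has a subsequence that either stays in one layer or runs through layers of strictly increasing index. In both cases $(*)$ holds. This proves Claim~1.

\claim{2}{Let $\kappa$ be regular and uncountable, and let $\seqn{A_\xi}{\xi<\kappa}$ be a continuous increasing sequence of subsets of $W$ of size less than $\kappa$, with union $A$. Then $A_\xi$ is closed in $A$ for all $\xi$ in a closed unbounded set.}

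Otherwise there is a stationary set $E$ of limit ordinals and, for $\xi\in E$, an element $w_\xi\in A\setminus A_\xi$ that is not detached from $A_\xi$. By Fodor's theorem we may assume that the finite set $\min\setn{v\in A_\xi}{v\not<w_\xi}$ is the same set $\tau$ for all $\xi\in E$. Then
\begin{equation}\label{eq-type}
v<w_\xi\iff v\notin\up\tau\qquad(\xi\in E,\ v\in A_\xi).
\end{equation}
Also $w_\xi\notin\up\tau$, since $w_\xi\notin\tau$ and no member of $\tau$ is strictly below $w_\xi$. After intersecting $E$ with a closed unbounded set, we have $w_\eta\in A_\xi$ for all $\eta<\xi$ in $E$. Then $w_\eta<w_\xi$ by (\ref{eq-type}).

The sets
\[ J_\xi=\bigcup_{\eta\in E\cap\xi}\bigl(P\setminus\up S_{w_\eta}\bigr)\qquad(\xi<\kappa) \]
form a continuous increasing sequence of initial segments. Let $C$ be the set of limit points of $E$ in $\kappa$. Fix $\xi\in E\cap C$, and let $\zeta$ be the next member of $C$. Since the $w_\eta$ increase strictly and $E$ meets the interval $(\xi,\zeta)$, we have $S_{w_\xi}\subseteq J_\zeta\setminus J_\xi$.

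We show that $L_{w_\xi}\subseteq J_\xi$. Suppose that $p\in L_{w_\xi}\setminus J_\xi$. Then $\{p\}$ reaches $w_\eta$ for all $\eta\in E\cap\xi$. Each $v\in A_\xi$ with $v<w_\xi$ lies in $A_\eta$ for some such $\eta$, and $v<w_\eta$ by (\ref{eq-type}). So $\{p\}$ reaches all these $v$, contrary to the choice of $w_\xi$.

Since $S_{w_\xi}$ is downward directed, a finite coinitial subset of $J_\zeta\setminus J_\xi$ would contain a lower bound of $S_{w_\xi}$. We have just seen that it cannot. So $\seqn{J_\xi}{\xi\in C}$, reindexed by $\kappa$, is an obstruction. This contradiction proves Claim~2.

\claim{3}{Every $A\subseteq W$ has a good selection.}

We use induction on $\lambda=|A|$. On a finite set every selection is good. Finite sets are also closed in $W$, because $S_v\subseteq L_w$ for $v<w$. So Claim~1 settles the countable case. Claims~1 and~2 settle the case of a regular uncountable $\lambda$.

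Let $\lambda$ be singular. Observe first that every $X\subseteq A$ of infinite size $\mu$ is contained in a set of size $\mu$ that is closed in $A$. If not, we could build a continuous sequence $\seqn{X_\xi}{\xi<\mu^+}$, starting from $X$ and adding at each step one element of $A$ that is not detached from $X_\xi$. This would contradict Claim~2.

Let $\theta=\mathrm{cf}(\lambda)$, and let $\seqn{\mu_i}{i<\theta}$ be a continuous strictly increasing sequence of cardinals with $\mu_0>\theta$ and supremum $\lambda$. By recursion on $n<\omega$ choose, for all $i<\theta$, a set $A_i^n=\setn{a_i^n(\alpha)}{\alpha<\mu_i}$ of size $\mu_i$ that is closed in $A$, and a good selection $f_i^n$ on it, so that:
\begin{itemize}
\item[(a)] $\bigcup_{i<\theta}A_i^0=A$;
\item[(b)] $a_j^n(\alpha)\in A_i^{n+1}$ for all $j<\theta$ and $\alpha<\min(\mu_i,\mu_j)$, and in particular $A_i^n\subseteq A_i^{n+1}$;
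\item[(c)] $\Ex_{f_{i+1}^n}(v)\subseteq A_i^{n+1}$ for all $v\in A_i^n\cap A_{i+1}^n$;
\item[(d)] $f_i^{n+1}$ extends $f_i^n$.
\end{itemize}
Conditions (b) and (c) put only $\mu_i$ elements into $A_i^{n+1}$, so the observation provides the sets. The induction hypothesis provides good selections, and Claim~1 for a sequence of length two gives (d).

Let $A_i=\bigcup_nA_i^n$. By (b),
\[ A_i=\setn{a_j^n(\alpha)}{n<\omega,\ j<\theta,\ \alpha<\min(\mu_i,\mu_j)}. \]
So $\seqn{A_i}{i<\theta}$ is continuous and increasing, with union $A$. Each $A_i$ has size $\mu_i$ and therefore has a good selection.

By Claim~1 it remains to show that $A_i$ is closed in $A_{i+1}$. Let $w\in A_{i+1}\setminus A_i$. By (d), $f_{i+1}^n(w)$ is the same finite set $\sigma$ for all large $n$. If $v\in A_i$ and $v<w$, take a large $n$ with $v\in A_i^n$ and $v,w\in A_{i+1}^n$. Since $w\notin A_i^{n+1}$, condition (c) shows that $\sigma$ reaches $v$. Thus $w$ is detached from $A_i$. This proves Claim~3, and the lemma is the case $A=W$.
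\end{proof}

Let $\cI(P)$ be the family of all $S\subseteq P$ such that $\setn{x_p}{p\in S}$ lies in the subalgebra generated by some wqo subset of $F(P)$. In the next proof we place generators between prescribed bounds, a device taken from \cite[Lemma~2.11]{ABK}.

\begin{lemma}\label{lem-glue}
Let $P$ be narrow with no obstruction, and let $W$ be wqo. Then the union of every $W$-system of members of $\cI(P)$ is in $\cI(P)$.
\end{lemma}

\begin{proof}
Let $\seqn{S_w}{w\in W}$ be the system. Write each $S_w$ as a finite union of nonempty downward directed sets, and replace the index $w$ by a finite antichain indexing these sets. The new index set is a lexicographic sum over $W$, so it is wqo. We may thus assume that every $S_w$ is downward directed. Let $f$ be given by Lemma~\ref{lem-select}.

Put $b_w=\sum_{p\in f(w)}x_p$, so that $b_w\le x_s$ for all $s\in S_w$. Let $G_w$ be a wqo set witnessing $S_w\in\cI(P)$, with $0,1\in G_w$. Let $C_w$ be a cofinal wqo subset of $S_w$. Define
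\[ H_w=\setn{b_w+g\cdot x_c}{g\in G_w,\ c\in C_w},\qquad H=\bigcup_{w\in W}H_w, \]
and let $B$ be the subalgebra generated by $H$.

Let $s\in S_w$, and choose $c\in C_w$ with $s\le c$. Since $b_w,x_c\in H_w$, the element $d=x_c-b_w$ is in $B$. Hence $\setn{y}{y\cdot d\in B}$ is a subalgebra of $F(P)$. It contains $G_w$, because $g\cdot d=(b_w+g\cdot x_c)-b_w$, and so it contains $x_s$. Therefore $x_s=b_w+x_s\cdot d\in B$.

It remains to see that $H$ is wqo. Each $H_w$ is wqo, being an order-preserving image of $G_w\times C_w$. So it suffices to consider sequences $h_n\in H_{w_n}$ with $w_0<w_1<\cdots$. There are $j>1$ and $p\in f(w_j)\cap\up S_{w_1}$. This $p$ lies above all of $S_{w_0}$, and thus $h_0\le x_p\le b_{w_j}\le h_j$.
\end{proof}

\begin{theorem}\label{thm-image}
For every poset $P$ the following are equivalent.

{\rm(i)} $F(P)$ is generated by a wqo subset.

{\rm(ii)} $P\in\cH$.

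{\rm(iii)} Every linear augmentation of $P$ is in $\cH$.

{\rm(iv)} $P$ is narrow and scattered, and neither $P$ nor $P^*$ has an obstruction.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If a subset $G$ generates $F(P)$, then its inclusion into $F(P)$ extends to a homomorphism from $F(G)$ onto $F(P)$.

(ii)$\Rightarrow$(iii). The algebra of an augmentation of $P$ is a quotient of $F(P)$.

(iii)$\Rightarrow$(iv). By Theorem~A, all linear augmentations of $P$ are scattered. So $P$ is scattered. It is also narrow, since any linear order on an antichain extends to a linear augmentation of $P$.

Suppose that $\seqn{J_\xi}{\xi<\kappa}$ is an obstruction in $P$, witnessed by the stationary set $E$. For $\xi\in E$ let $B_\xi=J_{\xi+1}\setminus J_\xi$ and $B'_\xi=B_\xi\setminus\up\min B_\xi$. Since $\min B_\xi$ is finite, $B'_\xi$ is a nonempty initial segment of $B_\xi$, and it has no minimal element. The sets $J_\xi$ ($\xi<\kappa$) and $J_\xi\cup B'_\xi$ ($\xi\in E$) form a chain in $\Is(P)$. Hence they all remain initial segments in some linear augmentation $L$. For $\xi\in E$, the set $B_\xi$ has no least element in $L$. So $L$ has an obstruction, contrary to Lemma~\ref{lem-nec}. The argument for $P^*$ is the same.

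(iv)$\Rightarrow$(i). The map $x_p\mapsto-x_p$ extends to an isomorphism from $F(P^*)$ onto $F(P)$, so $\cI(P^*)=\cI(P)$. A $T$-system in $P$ is a $T^*$-system in $P^*$. Thus Lemma~\ref{lem-glue}, applied to $P$ and to $P^*$, shows that $\cI(P)$ satisfies the hypothesis of Lemma~\ref{lem-ind}. Hence $P\in\cI(P)$, which is (i).
\end{proof}

\begin{remark}\rm
The chain $(1+\omega^*)\cdot\omega_1$ satisfies (iv), while its subchain $\omega^*\cdot\omega_1$ does not. So $\cH$, unlike $\cE$, cannot be described by forbidden subposets.
\end{remark}

\section{Examples}

This section shows that two natural strengthenings of Theorem~\ref{thm-embed} fail. The reason is the same in both cases. A continuous map from $\Is(W)$ into a countable power of $\omega_1+1$ has to respect part of the order of $\Is(W)$.

Let $T$ be a countable set and let $X\subseteq(\omega_1+1)^T$. A sequence $A_0\subseteq A_1\subseteq\cdots$ of subsets of $T$ is {\it realized in} $X$ if the following holds for all $n$ and all $\omega_1>\alpha_0>\dots>\alpha_n>0$: the function equal to $\alpha_i$ on $A_i\setminus A_{i-1}$ for $i\le n$, and to $0$ outside $A_n$, belongs to $X$. Here $A_{-1}=\emptyset$.

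If $W$ is wqo, then $\Is(W)$ is compact and scattered. Hence every sequence in $\Is(W)$ has a convergent subsequence.

\begin{lemma}\label{lem-rigid}
Let $T$ and $X$ be as above, let $W$ be wqo, and let $\varphi:\Is(W)\to X$ be continuous and onto. Put
$c(M)=\setn{t\in T}{\varphi(M)(t)=\omega_1}$.

{\rm1.} If $M_n\to M$, then $c(M_n)\to c(M)$ in $\{0,1\}^T$.

{\rm2.} $\Is(W)$ is the union of closed sublattices $K_k$ $(k<\omega)$ such that $c$ is order-preserving on each $K_k$, and every sequence realized in $X$ has all its terms in a single set $c[K_k]$.
\end{lemma}

\begin{proof}
(1) holds because $\{\omega_1\}$ is closed in $\omega_1+1$ and no sequence of countable ordinals converges to $\omega_1$.

(2) We first prove a local statement.
\begin{itemize}
\item[($\dagger$)] For $t\in T$ and $N\in\Is(W)$ there is a finite $\sigma\subseteq N$ such that, for all $M\subseteq M'$ in $[\sigma,N]$, if $t\in c(M)$ then $t\in c(M')$.
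\end{itemize}
Suppose not, and let $\sigma_0=\emptyset$. Given $\sigma_n$, choose $M_n\subseteq M'_n$ in $[\sigma_n,N]$ with $t\in c(M_n)\setminus c(M'_n)$. The set $\setn{M}{t\notin c(M)}$ is an open neighborhood of $M'_n$. So there is a finite $\sigma_{n+1}$ with $\sigma_n\subseteq\sigma_{n+1}\subseteq M'_n$ and $t\notin c(M_n\cup\dn\sigma_{n+1})$. Some subsequence of the $M_n$ converges, and its limit $M$ contains every $\sigma_n$. Along that subsequence $M_n\cup\dn\sigma_{n+1}$ also converges to $M$. By (1) we get both $t\in c(M)$ and $t\notin c(M)$. This proves~($\dagger$).

For each $t$, cover $\Is(W)$ by finitely many clopen sets $[\sigma,N]$ as in ($\dagger$). Let $W_0\subseteq W$ be a countable set containing $\sigma\cup\min(W\setminus N)$ for all the chosen sets $[\sigma,N]$. Let the $K_k$ be the fibers of the restriction map $\Is(W)\to\Is(W_0)$. They are closed sublattices. There are countably many, because a member of $\Is(W_0)$ is determined by the minimal elements of its complement. For each $t$, every fiber lies inside one of the sets chosen for $t$. So $c$ is order-preserving on every fiber.

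Let $\seqn{A_i}{i<\omega}$ be realized in $X$, and let $\beta<\omega_1$. Suppose that $A_i\notin c[K_k]$, and consider the compact set
\[ \setn{M\in K_k}{\varphi(M)(t)\le\beta\text{ for all }t\notin A_i}. \]
Each of its members has $c(M)\subsetneq A_i$, so $\varphi(M)$ takes a countable value somewhere on $A_i$. By compactness there is one $\gamma<\omega_1$ such that each such $\varphi(M)$ takes a value below $\gamma$ on $A_i$. There are only countably many pairs $(i,k)$. We therefore obtain a countable ordinal $\gamma(\beta)>\beta$ such that, for all $i$ and $k$:
\begin{itemize}
\item[($\ddagger$)] If some $M\in K_k$ has $\varphi(M)\le\beta$ outside $A_i$ and $\varphi(M)\ge\gamma(\beta)$ on $A_i$, then $A_i\in c[K_k]$.
\end{itemize}

Given $n$, put $\alpha_{n+1}=0$ and $\alpha_i=\gamma(\alpha_{i+1})$ for $i=n,\dots,0$. The function associated with $\alpha_0,\dots,\alpha_n$ is in $X$, so it has a preimage in some fiber $K_{k(n)}$. By ($\ddagger$), the sets $A_0,\dots,A_n$ all lie in $c[K_{k(n)}]$.

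Let $K_{k(n)}$ be the fiber over $e_n\in\Is(W_0)$. Choose an infinite $I\subseteq\omega$ along which $e_n$ converges, say to $e$. Fix $i$, and for $n\in I$ with $n\ge i$ pick $M_n\in K_{k(n)}$ with $c(M_n)=A_i$. The limit $M$ of a convergent subsequence lies in the fiber over $e$, and $c(M)=A_i$ by (1). So the fiber over $e$ serves for all $i$.
\end{proof}

For a poset $Q$ we identify $\Is(Q\times\omega_1)$ with the space of order-reversing functions $y:Q\to\omega_1+1$. The function $y$ corresponds to the initial segment $\setn{(q,\alpha)}{\alpha<y(q)}$, and this correspondence is an order isomorphism and a homeomorphism.

\subsection{A well quasi-ordered poset algebra which embeds into no better quasi-ordered poset algebra}

Let $R$ be Rado's countable poset \cite{rado}, which is wqo and not bqo. The example is $F(R\times\omega_1)$. Its size is the least possible, since countable superatomic algebras are ordinal algebras. We prove a more general statement.

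\begin{theorem}\label{thm-bqo}
A poset $Q$ is bqo if and only if $F(Q\times\omega_1)$ embeds into $F(W)$ for some bqo $W$.
\end{theorem}

\begin{proof}
If $Q$ is bqo, take $W=Q\times\omega_1$. Conversely, suppose that the embedding exists and that $Q$ is not bqo. The algebra of a subposet is a subalgebra \cite[Fact~2.4(3)]{ABK}, so we may replace $Q$ by any subposet that is not bqo. In particular we may assume that $Q$ is countable.

By Theorem~A, $Q\times\omega_1$ is narrow. Hence $Q$ is wqo: a sequence with $q_i\not\le q_j$ for all $i<j$ would give the antichain $\setn{(q_n,n)}{n<\omega}$. Since $\Is(Q)$ is well founded, we may further assume that all proper initial segments of $Q$ are bqo. Then $Q\setminus\up q$ is bqo for every $q\in Q$, and so $\up q$ is not.

Apply Lemma~\ref{lem-rigid} with $T=Q$ to a continuous map from $\Is(W)$ onto $X=\Is(Q\times\omega_1)$. As $\Is(W)$ is bqo, each $c[K_k]$ is bqo under inclusion. On the other hand, $\setn{\dn r}{r\ge q}$ is isomorphic to $\up q$, so it is never contained in $c[K_k]$. We can therefore choose $q_0\le q_1\le\cdots$ with $\dn q_k\notin c[K_k]$ for all $k$. But the sequence $\seqn{\dn q_k}{k<\omega}$ is realized in $X$, as is every increasing sequence of initial segments of $Q$. This contradicts the lemma.
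\end{proof}

\subsection{A superatomic subalgebra of a narrow poset algebra which embeds into no superatomic poset algebra}

Let $P$ be the disjoint sum of $\mathbb Q$ and $\omega\times\omega_1$, with no relations between the summands. It is narrow. The space $\Is(\mathbb Q)$ is a Cantor set, so $\Is(P)$ is homeomorphic to $2^\omega\times Z$. Here $Z=\Is(\omega\times\omega_1)$ is the space of non-increasing sequences in $\omega_1+1$.

Let $T=2^{<\omega}$, ordered by extension $\sqsubseteq$. For $b\in2^\omega$ and $t\in T$, let $\Delta(b,t)$ be the length of their longest common initial segment. The formula
\[ \Phi(b,z)(t)=z(\Delta(b,t)) \]
defines a continuous map $\Phi:2^\omega\times Z\to(\omega_1+1)^T$. Let $X$ be its range, and let $B$ be the clopen algebra of $X$. Then $B$ embeds into $F(P)$.

\begin{lemma}\label{lem-scat}
The space $X$ is scattered.
\end{lemma}

\begin{proof}
Order $X$ pointwise, and note that its members are order-reversing functions on $T$. Let $y=\Phi(b,z)$, where $z$ is constant from $m$ on. For $y'\in X$ we have $y'\le y$ iff $y'(b\rest n)\le z(n)$ for all $n\le m$. So $\setn{y'\in X}{y'\le y}$ is open, and a minimal element of a subset of $X$ is isolated in that subset. It thus suffices to show that $X$ is well founded.

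Suppose that $y_k=\Phi(b_k,z_k)$ is a strictly decreasing sequence. We may assume that $b_k$ converges to some $b$. The functions $n\mapsto y_k(b\rest n)$ form a non-increasing sequence in the well founded poset $Z$. So we may assume that they are all equal to one $z$. Fix $k$ and $t$, and let $n=\Delta(b,t)$. Take $l\ge k$ such that $b_l$ and $b$ agree up to the length of $t$. Then
\[ z(n)=y_l(b\rest n)=y_l(t)\le y_k(t)\le y_k(b\rest n)=z(n). \]
Hence $y_k(t)$ does not depend on $k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-sub}
The algebra $B$ is superatomic and embeds into a narrow poset algebra, but it embeds into no superatomic poset algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-scat} and Theorem~\ref{thm-embed}, it suffices to rule out a continuous surjection $\varphi:\Is(W)\to X$ with $W$ wqo. Suppose that one exists, and let $c$ and $K_k$ be as in Lemma~\ref{lem-rigid}.

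For $s\in T$ put $A(s)=\setn{t\in T}{s\not\sqsubseteq t}$. Then $A(s)\subseteq A(s')$ iff $s\sqsubseteq s'$. Also $A(b\rest n)=\setn{t}{\Delta(b,t)<n}$. It follows that each value of $c$ is either $T$ or some $A(s)$, and that $\seqn{A(b\rest(i+1))}{i<\omega}$ is realized in $X$ for every $b\in2^\omega$.

Since $2^\omega$ is uncountable, there is one $K=K_k$ such that $c[K]$ contains the terms of this sequence for infinitely many $b$. Among the initial segments of these branches we can find pairwise incomparable nonempty nodes $s_0,s_1,\dots$. Choose $M_n\in K$ with $c(M_n)=A(s_n)$. Passing to a subsequence, we may assume that $M_n$ converges to some $M$. Since $[\emptyset,M]$ is open, we may also assume that $M_0\subseteq M$. Then $M_0\cap M_n\to M_0$, and therefore
\[ c(M_0\cap M_n)\to A(s_0). \]

Now $K$ is a sublattice on which $c$ is order-preserving, so $c(M_0\cap M_n)\subseteq A(s_0)\cap A(s_n)$. For $n>0$ this means that $c(M_0\cap M_n)=A(s)$ for some proper initial segment $s$ of $s_0$. The immediate predecessor of $s_0$ belongs to none of these sets $A(s)$, but it belongs to $A(s_0)$. This contradicts the convergence above.
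\end{proof}

\end{document}
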